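# Isospin-Violating Dark Matter from the 27 and 78 Representations of $E_6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a $U(1)'$ model of isospin-violating dark matter in which every field below the unification scale belongs to a $\mathbf{27}$, $\overline{\mathbf{27}}$ or $\mathbf{78}$ of $E_6$. Its only light scalars are one Higgs doublet and one singlet. With $Z$–$Z'$ mixing included, it predicts $f_n/f_p=-5/(11-16\sin^2\theta_W)\simeq-0.69$ at tree level, and we prove that its charge assignment is the only xenophobic one in a specified class of $E_6$ embeddings. We then include one-loop running down to the nuclear scale and use gauge coupling unification to fix the remaining threshold. The ratio stays between $-0.68$ and $-0.71$ for exotic fermion masses from 3 to 1000 TeV. At zero momentum transfer, xenon limits are relaxed by a factor $(4.1\text{–}7.7)\times10^3$, where $7.7\times10^3$ is the largest value any ratio can give. In the previous $E_6$-inspired model, $Z$–$Z'$ mixing reduces this factor to less than 6.

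## I. Introduction

Dark Matter (DM) is known only through gravity, and its scattering on nuclei is now tightly bounded. Xenon detectors lead the search at weak-scale masses. LZ excludes spin-independent cross sections above $2.2\times10^{-48}\,\mathrm{cm}^2$ at a mass of 40 GeV [1].

Such limits assume equal couplings $f_p$ and $f_n$ to protons and neutrons. For Isospin-Violating Dark Matter (IVDM) the two amplitudes can cancel [2]. The cancellation in xenon is strongest at the "xenophobic" value

$$r\equiv f_n/f_p\simeq-0.7 . \tag{1}$$

Since $r$ must be correct to a few percent, one would like a theory to predict it.

Vector mediators have been used for this purpose before. Frandsen *et al.* [3] obtained $r\simeq-1/(3\sin\theta_W)$ for a light $Z'$ when two mixing parameters are suitably related. In Stückelberg portals $r$ depends on a continuous mixing parameter [4], and recent phenomenological work treats it as an input [5]. The leptophobic $Z'$ of $E_6$ has fixed couplings, but they give $f_p=0$ [6].

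The closest work is that of Li, Xiang, Yan, Zhang and Zhou [7]. They placed the first two quark doublets in vector-like multiplets and chose the $E_6$ mixing angle to reproduce Eq. (1). As they showed, these doublets, the DM particle and four of their eight singlet scalars do not fit into the $E_6$ representations they examined. Their ratio also omits $Z$–$Z'$ mixing, which is of the same order as $Z'$ exchange. We find that it moves their result to $r\simeq-1.5$.

In this work we keep their idea of drawing light quarks from vector-like multiplets, but take the multiplets from the adjoint of $E_6$. The $U(1)'$ is the familiar $U(1)_\eta$ [8,9], and no continuous parameter is adjusted to obtain Eq. (1). To our knowledge, this is the first derivation of the xenophobic ratio from grand unified charges with both mass mixing and radiative kinetic mixing included.

Sec. II presents the model and its prediction. Sec. III treats DM experiments, Sec. IV treats colliders and flavor, and Sec. V concludes. The derivations are in three appendices.

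## II. $E_6$ $U(1)'$ Model with Isospin-Violating Dark Matter

We use $E_6\supset SU(5)\times U(1)_\chi\times U(1)_\psi$, with $\hat Q_\chi=2\sqrt{10}\,Q_\chi$ and $\hat Q_\psi=2\sqrt6\,Q_\psi$. Writing $(\hat Q_\chi,\hat Q_\psi)$ as subscripts, the branching rules are [10]

$$
\begin{aligned}
\mathbf{27}&=\mathbf{10}_{-1,1}+\bar{\mathbf 5}_{3,1}+\bar{\mathbf 5}_{-2,-2}+\mathbf 5_{2,-2}+\mathbf 1_{-5,1}+\mathbf 1_{0,4},\\
\mathbf{78}&=\mathbf{24}_{0,0}+2\times\mathbf 1_{0,0}+\left(\mathbf{10}_{4,0}+\mathbf{10}_{-1,-3}+\bar{\mathbf 5}_{3,-3}+\mathbf 1_{-5,-3}+\text{conj.}\right).
\end{aligned}\tag{2}
$$

Our generator is

$$Q'=\tfrac14\,(5\hat Q_\psi-3\hat Q_\chi).\tag{3}$$

Two adjoint vacuum expectation values (VEVs) can leave exactly the Standard Model (SM) group times this $U(1)'$. Under $SU(6)\times SU(2)_I\subset E_6$, both $Y$ and $Q'$ lie in $SU(6)$. A VEV along a generic combination of $Y$, $Q'$ and $T_{3I}$ leaves $SU(3)\times SU(2)\times U(1)^3$. A second VEV along $T_{1I}$ then breaks $U(1)_I$.

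The fermions are three complete $\mathbf{27}$s, parts of three $\mathbf{78}$s, and a Dirac singlet $\chi$ from a $\mathbf{27}+\overline{\mathbf{27}}$. Table I lists all fields below the unification scale $M_G$. Anomalies cancel because every fermion outside the three $\mathbf{27}$s is vector-like or neutral.

| Field | SM representation | $Q'$ | Origin |
|---|---|---|---|
| $\mathcal Q_i=(XQ_k,Q_3)$ | $(3,2,1/6)$ | $2$ | 27 |
| $U^c_i,\ E^c_i$ | $(\bar3,1,-2/3),\ (1,1,1)$ | $2$ | 27 |
| $XD^c_a,\ XL_a$ | $(\bar3,1,1/3),\ (1,2,-1/2)$ | $-1$ | 27 |
| $XD_i,\ XL^c_i$ | $(3,1,-1/3),\ (1,2,1/2)$ | $-4$ | 27 |
| $N_a$ | $(1,1,0)$ | $5$ | 27 |
| $Q_k\ [\bar Q_k]$ | $(3,2,1/6)$ | $-3$ | 78 |
| $XU^c_k\ [XU_k]$ | $(\bar3,1,-2/3)$ | $-3$ | 78 |
| $D^c_i\ [\bar D_i],\ L_i\ [\bar L_i]$ | $(\bar3,1,1/3),\ (1,2,-1/2)$ | $-6$ | 78 |
| $\lambda_a$ | $(1,1,0)$ | $0$ | 78 |
| $\chi$ (Dirac) | $(1,1,0)$ | $5$ | $27+\overline{27}$ |
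| $H$ (scalar) | $(1,2,1/2)$ | $-4$ | 27 |
| $S$ (scalar) | $(1,1,0)$ | $5$ | 27 |

*Table I. Field content, with $i=1,2,3$, $k=1,2$ and $a=1,\dots,6$. Fermions other than $\chi$ are left-handed. Fields in brackets are vector-like partners with conjugate quantum numbers.*

We assume that the other members of these multiplets have masses near $M_G$. Like doublet–triplet splitting, this requires tuning in a high-scale Higgs sector, which we do not construct. We also impose a vector-like $Z_3$ that commutes with $E_6$ and acts only on the multiplets containing $\chi$. It makes $\chi$ stable and forbids Majorana masses for it.

The Higgs potential is

$$V=-m_H^2|H|^2-m_S^2|S|^2+\lambda_H|H|^4+\lambda_S|S|^4+\lambda_{HS}|H|^2|S|^2 .\tag{4}$$

We write $\langle S\rangle=v_S/\sqrt2$. All Goldstone bosons are eaten. With family indices suppressed, the fermion couplings are

$$
\begin{aligned}
-\mathcal L={}&m_\chi\bar\chi\chi+\Big\{y^U\mathcal QU^cH+y^D\mathcal QD^cH^\dagger+y^ELE^cH^\dagger+y'Q\,XD^cH^\dagger\\
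&+\bar Q\,(\kappa_QS^\dagger\mathcal Q+m_QQ)+XU\,(\kappa_US^\dagger U^c+M_U\,XU^c)\\
&+\kappa_DS\,XD\,XD^c+\bar D\,(\kappa_D'S^\dagger XD^c+m_DD^c)\\
&+\kappa_LS\,XL^cXL+\bar L\,(\kappa_L'S^\dagger XL+m_LL)\\
&+y^NXL\,NH+y^\lambda XL^c\lambda H^\dagger+\kappa_NS^\dagger N\lambda+\mu_\lambda\lambda\lambda+\text{H.c.}\Big\}.
\end{aligned}\tag{5}
$$

Let $M\sim\kappa\langle S\rangle$ be the common exotic mass. We work in the regime

$$m_{Q},\,m_D,\,m_L\ll M\ll M_U .\tag{6}$$

The first inequality is technically natural. The second will follow from unification. The light states are then identified as follows.

- The two $\bar Q_k$ pair with two combinations of the $\mathcal Q_i$, which define $XQ_k$. The light doublets are $Q_1$, $Q_2$ and $Q_3$.
- The six $XD^c_a$ pair with the six fields $(XD_i,\bar D_i)$, leaving $D^c_i$ light. In the same way $L_i$ remains light.
- The $XU_k$ pair with $XU^c_k$, leaving $U^c_i$ light.
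- The $N_a$ pair with $\lambda_a$. A small $\mu_\lambda$ gives inverse-seesaw neutrino masses [11].

The third family couples directly to $H$. The Yukawa couplings of $Q_{1,2}$ are suppressed by $m/M$, so the explanation of their lightness in Ref. [7] carries over. Their entries are otherwise free. For example, $m_Q/M=0.02$ and $y^U_{22}\simeq0.15$ give the charm mass.

We now turn to the DM couplings. For a general $U(1)'$, define $V_u=Q'(Q)-Q'(U^c)$ and $V_d=Q'(Q)-Q'(D^c)$ for the first family. Let $h$ be the $Q'$ charge of the $Y=1/2$ Higgs doublet, averaged with weights $v_i^2$ if there are several. Appendix A shows that, at tree level and without kinetic mixing,

$$\mathcal L_{\rm eff}=-\frac{g'^2Q'_\chi}{2m_{Z'}^2}\,\bar\chi\gamma_\mu\chi\,\left(f_p\,\bar p\gamma^\mu p+f_n\,\bar n\gamma^\mu n\right),\tag{7}$$

$$f_p=2V_u+V_d+h(1-4s_W^2),\qquad f_n=V_u+2V_d-h .\tag{8}$$

The terms in $h$ come from $Z$ exchange. They survive for a heavy $Z'$ because the mixing angle, of order $m_Z^2/m_{Z'}^2$, multiplies a propagator $1/m_Z^2$.

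The model of Ref. [7] has $V_u=18$, $V_d=-16$ and $h=18\sin^2\beta+16\cos^2\beta$. Dropping $h$ gives the quoted $-14/20$. Keeping it gives

$$r=-\frac{14+h}{20+h(1-4s_W^2)}\in[-1.6,-1.4]\tag{9}$$

for every $\tan\beta$ and $0.23\le s_W^2\le0.25$. Recovering Eq. (1) there would need a further tuning of kinetic or fermion mixing.

Our model has $V_u=-5$, $V_d=3$ and $h=-4$. Hence $f_n=5$, $f_p=-11+16s_W^2$, and

$$\boxed{\ \frac{f_n}{f_p}=-\frac{5}{11-16\sin^2\theta_W}\ }\tag{10}$$

This equals $-0.685$ at $s_W^2=0.2312$ and $-0.714$ at $s_W^2=0.25$. It does not depend on $g'$, on $m_{Z'}$, or on the DM mass and charge.

Fermion mixing corrects Eq. (10) only at second order. Suppose each chiral component of $u$ and $d$ has probability at most $\epsilon^2$ of carrying its other available charge. The two charges always differ by 5, so $|\delta V_u|\le10\epsilon^2$ and $|\delta V_d|\le5\epsilon^2$. To this order,

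$$|\delta r|=\frac{|(1-2r)\,\delta V_u+(2-r)\,\delta V_d|}{|f_p|}\le5.5\,\epsilon^2,\tag{11}$$

which is below $0.005$ for $\epsilon\le0.03$.

One may ask whether other embeddings do as well. Consider all models with the standard $SU(5)$ hypercharge in which:

1. the $U(1)'$ is the combination of $U(1)_\chi$ and $U(1)_\psi$ left unbroken by a SM-singlet VEV in an irreducible representation of dimension at most 2925;
2. the first-family $Q$, $U^c$ and $D^c$ each have a definite charge and come from a $\mathbf{27}$, $\overline{\mathbf{27}}$ or $\mathbf{78}$;
3. the electroweak VEV lies in the $\mathbf 5$ of a $\mathbf{27}$.

Appendix B proves that, at tree level and for $0.23\le s_W^2\le0.25$, **the only charge assignment in this class with $-0.75\le r\le-0.64$ is that of Table I.**

Loop corrections matter at this precision, because running generates kinetic mixing [12,13] and changes nucleon couplings [14]. In our model the one-loop logarithms are calculable, since kinetic mixing vanishes at $M_G$. Vector-like quarks are known to allow unification without supersymmetry [15]. Here the unification conditions fix both $M_G$ and $M_U$ in terms of $M$. For $M=10$ TeV, Appendix C gives

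$$M_G=2\times10^{16}\ \text{GeV},\qquad M_U=9\times10^{5}\ \text{GeV},\qquad\alpha_G^{-1}=10.2 .\tag{12}$$

Thus $M/M_U\simeq0.01$, as Eq. (6) requires. At leading-logarithmic order the nucleon couplings become

$$f_n=5,\qquad f_p=-7.30+0.051\,\ln\frac{M}{10\ \text{TeV}} .\tag{13}$$

## III. Constraints from Dark Matter Experiments

A published limit on the cross section per nucleon becomes a limit on $\sigma_p$ after multiplication by [2]

$$F_Z=\frac{\sum_i\eta_i\mu_{A_i}^2A_i^2}{\sum_i\eta_i\mu_{A_i}^2\,[Z+(A_i-Z)r]^2},\tag{14}$$

where $\eta_i$ are the isotopic abundances. The isotope dependence of the reduced masses $\mu_{A_i}$ is equivalent to a shift in $r$ below $10^{-3}$, and we drop it. The neutron number of natural xenon has mean $77.39$ and variance $4.61$, so

$$F_{\rm Xe}=\frac{1.727\times10^4}{(54+77.39\,r)^2+4.61\,r^2},\qquad F_{\rm Ar}=\frac{1600}{(18+22\,r)^2}.\tag{15}$$

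The maximum of $F_{\rm Xe}$ is $7.7\times10^3$, at $r=-0.697$. It exceeds $10^3$ for $-0.747<r<-0.647$. Table II compares the two models.

| Model | $r$ | $F_{\rm Xe}$ | $F_{\rm Ar}$ |
|---|---|---|---|
| Ref. [7] with $Z$–$Z'$ mixing, Eq. (9) | $-1.6$ to $-1.4$ | $<6$ | $<10$ |
| This work, $M=3$ TeV | $-0.679$ | $4.1\times10^3$ | $170$ |
| This work, $M=10$ TeV | $-0.685$ | $5.5\times10^3$ | $190$ |
| This work, $M=100$ TeV | $-0.696$ | $7.7\times10^3$ | $220$ |
| This work, $M=1000$ TeV | $-0.708$ | $6.0\times10^3$ | $270$ |

*Table II. Coupling ratios and relaxation factors. Our entries use Eq. (13).*

Unification also fixes the gauge coupling per unit of $Q'$, which is $g'=0.044$ for $M=10$ TeV. For $m_\chi\gg m_p$,

$$\sigma_p=\frac{m_p^2}{\pi}\left(\frac{5g'^2f_p}{2m_{Z'}^2}\right)^2=1.0\times10^{-46}\ \text{cm}^2\left(\frac{6\ \text{TeV}}{m_{Z'}}\right)^4 .\tag{16}$$

Suppose $\chi$ is all of the DM and $m_\chi=40$ GeV. With this $\sigma_p$ and $r=1$, LZ would require $m_{Z'}\gtrsim15$ TeV. Rescaling by $F_{\rm Xe}$ lowers the bound to about $1.8$ TeV. The model also predicts that the cross section per nucleon inferred from argon is 20 to 35 times that inferred from xenon.

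These factors refer to zero momentum transfer, as in Ref. [7]. At finite recoil energy the proton and neutron form factors differ, which can substantially alter the cancellation in any IVDM model [5,16]. Eq. (13) is the input for such an analysis.

We give only an estimate of the relic density. Summing $Q'^2$ over the light Weyl fermions, with weight $1/2$ for the components of $H$, gives $\Sigma=736$. The relative width is then $\gamma=\Gamma_{Z'}/m_{Z'}=g'^2\Sigma/24\pi\simeq0.018$. With $\Delta=4m_\chi^2/m_{Z'}^2-1$, the $s$-wave annihilation rate is

$$\sigma v=\frac{25\,g'^4\,\Sigma}{8\pi m_{Z'}^2}\,\frac{1+\Delta}{\Delta^2+\gamma^2}.\tag{17}$$

For $m_{Z'}=6$ TeV this reaches the thermal value for a Dirac fermion, about $4\times10^{-9}\,\text{GeV}^{-2}$, at $|\Delta|\simeq0.14$. Standard freeze-out therefore points to $m_\chi$ within roughly 10% of $m_{Z'}/2$. A precise value requires thermal averaging across the pole.

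## IV. Constraints from Colliders and Flavor

The $Z'$ couples to leptons, so dilepton searches apply. Neglecting the small kinetic mixing, the branching ratio per charged lepton flavor is $B_\ell=40/736$. The production rate is controlled by $c_q=g'^2(Q'^2_{q_L}+Q'^2_{q_R})B_\ell$, for which we find

$$c_u=1.3\times10^{-3},\qquad c_d=4.6\times10^{-3}.\tag{18}$$

These are within a factor of two of the values $2.4\times10^{-3}$ and $3.1\times10^{-3}$ for a sequential $Z'$, which ATLAS excludes below 5.1 TeV [17]. We therefore estimate a bound near 5 TeV and adopt the benchmark $m_{Z'}=5g'v_S=6$ TeV, or $v_S\simeq28$ TeV. There $\sigma_p/F_{\rm Xe}\simeq2\times10^{-50}\,\mathrm{cm}^2$, two orders of magnitude below the strongest LZ limit.

The different charge of $Q_3$ induces meson mixing. Take flavor-universal ratios $m/M$, and let the CKM matrix arise in the down sector. The left-handed four-quark operators then have coefficients $(V_{ti}^*V_{tj})^2/2v_S^2$. At the benchmark these correspond to scales of $1\times10^5$ TeV for kaons and $4\times10^3$ TeV for $B_d$ mesons. The respective bounds in Ref. [18] are $1.6\times10^4$ TeV and $9.3\times10^2$ TeV.

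## V. Conclusions

We have obtained xenophobic DM using only $E_6$ fields and two light scalar multiplets. The ratio $f_n/f_p=-5/(11-16s_W^2)$ follows from quantized charges, and the assignment is unique in the class defined in Sec. II. After one-loop running, the xenon relaxation factor remains above half of its largest possible value for exotic masses between 3 and 1000 TeV. This is about three orders of magnitude more than the model of Ref. [7] gives once $Z$–$Z'$ mixing is included.

The light spectrum is a discrete choice whose high-scale origin we have assumed. We have not computed two-loop running or finite threshold corrections, although Appendix C gives the sensitivity to the thresholds. DM stability relies on an imposed $Z_3$. One could instead use a half-integer DM charge as in Ref. [7], which gives a gauged $Z_2$ and leaves Eq. (10) unchanged, but then $\chi$ alone would lie outside $E_6$.

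## Appendix A: DM–nucleon couplings

General $Z$–$Z'$ mixing formulas are given in Refs. [3,13]. We derive the low-energy limit in a form suited to running.

Absorb the couplings into the gauge fields, so that $D=\partial-i(T_3W+YB+Q'A')$ and the abelian kinetic terms are $-\frac14K_{ab}F^aF^b$, with $K_{YY}=1/g_Y^2$. For doublets with charges $h_i$ and VEVs $v_i/\sqrt2$, and singlets with charges $q_s$ and VEVs $v_s/\sqrt2$, the mass terms are

$$\sum_i\frac{v_i^2}{8}(B-W+2h_iA')^2+\sum_s\frac{q_s^2v_s^2}{2}A'^2=\frac{v^2}{8}(\tilde B-W)^2+\frac{\Lambda^2}{2}A'^2 .\tag{A1}$$

Here $v^2=\sum v_i^2$, $h=\sum h_iv_i^2/v^2$, $\tilde B=B+2hA'$, and $\Lambda^2=\sum v_i^2(h_i-h)^2+\sum q_s^2v_s^2$.

In the new basis $A'$ has no mass mixing. It couples to the charge $X$ and mixes kinetically with $\tilde B$, where

$$X=Q'-2hY,\qquad K_{XY}=K_{Q'Y}-2h/g_Y^2 .\tag{A2}$$

The DM couples only to $A'$. Kinetic mixing of $A'$ with the massive field $W-\tilde B$ is suppressed by $q^2/m_Z^2$, so we may set $W=\tilde B=A$, the photon. The remaining terms $-F^2/4e^2-\frac12K_{XY}FF'$ are diagonalized by $A\to A-e^2K_{XY}A'$. After this shift $A'$ couples to $X-e^2K_{XY}Q_{\rm em}$.

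Integrating out $A'$ gives Eq. (7), with $1/\Lambda^2\simeq g'^2/m_{Z'}^2$. Vector charges add over valence quarks. The sum of $Y_L+Y_R$ is $3/2$ for the proton and $1/2$ for the neutron, so

$$f_n=V_u+2V_d-h,\qquad f_p=2V_u+V_d-3h-2e^2K_{XY}.\tag{A3}$$

Setting $K_{Q'Y}=0$ and $e^2/g_Y^2=1-s_W^2$ yields Eq. (8).

## Appendix B: Uniqueness of the charge assignment

Let $w_N$ and $w_S$ be the weights of the singlets $\mathbf 1_{-5,1}$ and $\mathbf 1_{0,4}$. With roots of squared length 2, we have $w_N^2=w_S^2=4/3$ and $w_N\cdot w_S=1/3$.

A SM-singlet weight is orthogonal to the roots of $SU(5)$. It is therefore an integer combination of the two fundamental weights outside the $SU(5)$ subdiagram, which can be taken as $w_S$ and $w_S-w_N$. Write it as $jw_N+lw_S$.

The nontrivial irreducible representations of dimension at most 2925 are, up to conjugation, $\mathbf{27}$, $\mathbf{78}$, $\mathbf{351}$, $\mathbf{351'}$, $\mathbf{650}$, $\mathbf{1728}$, $\mathbf{2430}$ and $\mathbf{2925}$ [10]. Their highest weights have squared lengths $\frac43,2,\frac{10}3,\frac{16}3,4,\frac{16}3,8$ and $6$. Hence $\frac23(2j^2+2l^2+jl)\le8$, which forces $|j|,|l|\le2$.

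Normalize the surviving generator so that the two singlets have charges $5x$ and $5y$, with $x,y$ coprime integers. The VEV is neutral if $jx+ly=0$, so $|x|,|y|\le2$. Up to an overall sign and the $SU(2)_I$ reflection $x\leftrightarrow y$, five directions remain. They are listed in Table III.

Put $t=x+y$. The fields $Q$ and $U^c$ occur only in $\mathbf{10}$s, and $D^c$ occurs only in $\bar{\mathbf 5}$s. By Eq. (2), the allowed charges are

$$Q'(Q)=t-5a,\quad Q'(U^c)=t-5b,\quad Q'(D^c)=2t-5c,\quad h=-2t,\tag{B1}$$

with $a,b\in\{0,x,y\}$ and $c\in\{0,x,y,x+y\}$. Define the integers $n=b-3a+2c$ and $d=c-b$, and let $\rho=3-8s_W^2\in[1,1.16]$. Eq. (8) gives $f_n=5n$ and $f_n-f_p=5d+t\rho$. Since $r\ne0$ requires $n\ne0$,

$$1-\frac1r=\frac{d+t\rho/5}{n}.\tag{B2}$$

For $-0.75\le r\le-0.64$ the left side lies in $[2.33,2.57]$. In all five directions the numerator has modulus below $3.7$, so $|n|=1$. We therefore need $|d+t\rho/5|\in[2.33,2.57]$.

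| $(x,y)$ | Range of $d$ | Range of $t\rho/5$ | Allowed $d$ |
|---|---|---|---|
| $(1,0)$ | $-1,\dots,1$ | $[0.2,\,0.232]$ | none |
| $(1,-1)$ | $-2,\dots,2$ | $0$ | none |
| $(1,-2)$ | $-3,\dots,3$ | $[-0.232,\,-0.2]$ | none |
| $(1,2)$ | $-2,\dots,3$ | $[0.6,\,0.696]$ | none |
| $(1,1)$ | $-1,\dots,2$ | $[0.4,\,0.464]$ | $2$ |

*Table III. The five possible $U(1)'$ directions.*

Only $(x,y)=(1,1)$ with $d=2$ survives. This direction is Eq. (3), and $d=2$ forces $b=0$ and $c=2$. The numerator is positive, so $n=4-3a=1$ and $a=1$. Eq. (B1) then gives the charges $(-3,2,-6)$ for $(Q,U^c,D^c)$ and $h=-4$, as claimed.

## Appendix C: One-loop running

Define $z_{ab}=4\pi K_{ab}$. At one loop, with step thresholds,

$$z_{ab}(\mu)=z_{ab}(M_G)+\frac1{3\pi}\sum_f c_{ab}^f\,\ln\frac{M_G}{\max(m_f,\mu)}.\tag{C1}$$

Here $c^f_{ab}$ is the sum of $q_aq_b$ over the Weyl components of $f$, and complex scalars count one half. Because $\mathrm{Tr}_{27}\,Q'Y=0$, we have $z_{Q'Y}(M_G)=0$.

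**Unification.** We take $\alpha^{-1}(m_Z)=127.95$, $s_W^2(m_Z)=0.2312$ and $\alpha_s(m_Z)=0.118$, and place the top threshold at $m_Z$. Then $\alpha_Y^{-1}(m_Z)=98.37$, and SM running gives $\alpha_{1,2,3}^{-1}=(55.96,\,31.95,\,13.71)$ at 10 TeV.

The extra matter consists of six $\mathbf 5+\bar{\mathbf 5}$ pairs, two quark doublet pairs and two $XU$ pairs. The full beta function coefficients are $(21/2,\,29/6,\,1)$, of which the $XU$ pairs supply $(32/15,\,0,\,4/3)$. Let $L=\ln(M_G/M)$, $\ell=\ln(M_U/M)$ and $\xi=\ln(M/10\,\text{TeV})$. The conditions $\alpha_1=\alpha_2$ and $\alpha_2=\alpha_3$ at $M_G$ read

$$\tfrac{17}3L-\tfrac{32}{15}\ell=150.8-\tfrac{109}{15}\xi,\qquad\tfrac{23}6L+\tfrac43\ell=114.6-\tfrac{23}6\xi .\tag{C2}$$

Their solution is

$$L=28.32-1.136\,\xi,\qquad\ell=4.53+0.390\,\xi,\tag{C3}$$

which gives Eq. (12).

The fields of Table I have $\sum c_{Q'Q'}=2022.5$, including 108 from the $XU$ pairs, and $z_{Q'Q'}(M_G)=60\,\alpha_G^{-1}$. At $\xi=0$ this yields $z_{Q'Q'}(M)=6.6\times10^3$, or $g'=0.044$.

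**Running above $m_Z$.** The light $Q$, $U^c$, $D^c$, $L$, $E^c$ and $H$ contribute $-4$, $-12$, $-18$, $18$, $6$ and $-2$ to $c_{Q'Y}$, for a total of $-12$. The two heavy quark doublets contribute $-1$ each. Per family, the heavy down quarks contribute $3$ and $-7$, and the heavy leptons contribute $-3$ and $7$. The $XU$ pairs contribute $24$ in total. Therefore

$$z_{Q'Y}(m_Z)=\frac1{3\pi}\left[-12\ln\frac{M_G}{m_Z}-2\ln\frac{M_G}M+24\ln\frac{M_G}{M_U}\right]=12.5-3.47\,\xi .\tag{C4}$$

**Running below $m_Z$.** With $h=-4$ we have $X=Q'+8Y$. On the light fermions $X=10(B-L)$, except that $X(Q_{1,2})=-5/3$. The Higgs and $W$ bosons have $X=0$.

The only SM Yukawa couplings that violate $X$ are those of $Q_{1,2}$, which are at most of charm size. Running therefore regenerates no appreciable mass mixing, and $f_n=5$ receives no logarithmic correction. The remaining logarithms lie in the $A'$–photon vacuum polarization, so Eq. (A3) becomes

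$$f_p=5-2\,\alpha(\mu)\,z_{XY}(\mu).\tag{C5}$$

A Dirac fermion contributes $N_cQ_{\rm em}(X_L+X_R)$ to the running of $z_{XY}$. This is $20$ for each charged lepton, $10/3$ for charm and $-20/3$ for bottom. The $u$, $d$ and $s$ quarks all have $X_L+X_R=5/3$, and their electric charges sum to zero. The nonperturbative light-quark contribution thus vanishes in the flavor $SU(3)$ limit.

We choose $\mu=m_\mu$, a typical momentum transfer, where $\alpha^{-1}=135.9$. The running from $m_Z$ adds

$$\frac1{3\pi}\left[20\left(2\ln\frac{m_Z}{m_\mu}+\ln\frac{m_Z}{m_\tau}\right)+\frac{10}3\ln\frac{m_Z}{m_c}-\frac{20}3\ln\frac{m_Z}{m_b}\right]=36.4 .\tag{C6}$$

Combining Eqs. (A2), (C4) and (C6),

$$z_{XY}(m_\mu)=8\times98.37+12.5+36.4-3.47\,\xi=835.9-3.47\,\xi .\tag{C7}$$

Inserting this into Eq. (C5) gives Eq. (13).

**Sensitivity to thresholds.** By Eqs. (C1) and (C5), moving one threshold with the others fixed changes the ratio by

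$$\delta r\simeq-1.5\times10^{-4}\,c^f_{Q'Y}\,\delta\ln m_f .\tag{C8}$$

The fourteen multiplets at $M$ have $\sum|c^f_{Q'Y}|=62$. Moving each by a factor of 3 in the worst direction gives $|\delta r|\simeq0.010$. A factor of 10 in $M_U$ gives $0.008$, and a factor of 10 in $M_G$ gives $0.003$. Adding these linearly to the mixing error of $0.005$ from Eq. (11) gives about $0.026$. Every entry for our model in Table II keeps $F_{\rm Xe}>10^3$ under a shift of this size.

## References

[1] LZ Collaboration, Phys. Rev. Lett. **135**, 011802 (2025), arXiv:2410.17036.

[2] J. L. Feng, J. Kumar, D. Marfatia and D. Sanford, arXiv:1102.4331; J. L. Feng, J. Kumar and D. Sanford, arXiv:1306.2315.

[3] M. T. Frandsen, F. Kahlhoefer, S. Sarkar and K. Schmidt-Hoberg, arXiv:1107.2118.

[4] V. Martín Lozano, M. Peiró and P. Soler, arXiv:1503.01780.

[5] A. Cheek, D. D. Price and E. M. Sandford, arXiv:2302.05458.

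[6] M. R. Buckley, D. Hooper and J. L. Rosner, arXiv:1106.3583.

[7] T. Li, Q.-F. Xiang, Q.-S. Yan, X. Zhang and H. Zhou, arXiv:1908.00423.

[8] E. Witten, Nucl. Phys. B **258**, 75 (1985).

[9] P. Langacker, arXiv:0801.1345.

[10] R. Slansky, Phys. Rept. **79**, 1 (1981).

[11] R. N. Mohapatra and J. W. F. Valle, Phys. Rev. D **34**, 1642 (1986).

[12] B. Holdom, Phys. Lett. B **166**, 196 (1986).

[13] K. S. Babu, C. Kolda and J. March-Russell, arXiv:hep-ph/9603212 and arXiv:hep-ph/9710441.

[14] F. D'Eramo, B. J. Kavanagh and P. Panci, arXiv:1605.04917.

[15] I. Gogoladze, B. He and Q. Shafi, arXiv:1004.4217; R. Dermíšek, arXiv:1212.3035.

[16] H. Zheng, Z. Zhang and L.-W. Chen, arXiv:1403.5134.

[17] ATLAS Collaboration, arXiv:1903.06248.

[18] G. Isidori, Y. Nir and G. Perez, arXiv:1002.0900.
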